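# Linear preservers of semipositivity between spaces of different sizes, and of rectangular minimal semipositivity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tian and Xu classified the linear preservers of semipositivity from $M_{m,n}$ to itself, and those of minimal semipositivity for square matrices over the orthant. We extend both theorems.

We characterize the semipositivity preservers $M_{m,n}\to M_{p,q}$ for all $p$, all $q\le 2n-1$ and all proper cones. For $q\le 2n-2$, each preserver has an essentially unique polynomial multiplier. Its degree is at most $n/(2n-q)$, and this bound is sharp.

We also classify the preservers of minimal semipositivity $M_{m,n}\to M_{p,n}$ for all $m\ge n\ge2$, all $p$ and all proper cones. In particular, for $m>n\ge 2$, the linear maps on $M_{m,n}$ preserving ordinary minimal semipositivity are exactly $A\mapsto XAY$ with $X$ nonnegative monomial and $Y^{-1}\ge0$.

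## 1. Introduction

Write $M_{m,n}$ for the real $m\times n$ matrices. Throughout, $m,n\ge2$, $p,q\ge1$, and
$$K\subseteq\mathbb R^n,\qquad C\subseteq\mathbb R^m,\qquad H\subseteq\mathbb R^q,\qquad D\subseteq\mathbb R^p$$
are proper cones: closed, convex, pointed, and with nonempty interior. A star on a cone denotes its dual. The *semipositive* matrices are
$$S(K,C)=\{A\in M_{m,n}: Ax\in\operatorname{int}C\text{ for some }x\in\operatorname{int}K\}.$$
A linear map $L:M_{m,n}\to M_{p,q}$ is a *preserver* if $L(S(K,C))\subseteq S(H,D)$.

Minimal semipositivity has two natural cone versions:
$$MS(K,C)=\{A\in S(K,C): Ax\in C\Rightarrow x\in K\},$$
$$MS_0(K,C)=\{A\in S(K,C): BA=I\text{ and }BC\subseteq K\text{ for some }B\}.$$
The second is the one considered in [JM]. Clearly $MS_0\subseteq MS$, and members of $MS$ have rank $n$. The two classes coincide for square matrices. For orthants they coincide by Farkas' lemma, and they are then the usual minimally semipositive matrices [JKS, Theorem 3.6].

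### Known results

Dorsey et al. [D] conjectured that every invertible preserver on $M_{m,n}$, for orthants, has the form $A\mapsto XAY$. Jayaraman and Mer [JM] proved this for $m\ge n$, and Mer [M] proved it in general. Preservers of minimal semipositivity of the *prescribed* form $XAY$ were treated in [D] for $m>n$ and in [CKS] for $m=n$. See [CY] for a survey.

The strongest results I know are due to Tian and Xu [TX], who assume neither invertibility nor a prescribed form. They classify:

- the preservers for $(p,q)=(m,n)$ and arbitrary proper cones (their Theorem 1.2);
- the preservers $M_{2,2}\to M_{1,3}$ for orthants (Theorem 7.2);
- the preservers of minimal semipositivity for $m=n=p=q$ and orthants (Theorem 1.3).

To my knowledge, the linear into preservers of minimal semipositivity had not been classified for $m>n\ge2$, even for orthants.

### New results on semipositivity

For $d\in\mathbb R^p$ put $T_d(A)=d^\top L(A)$.

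Let $T:M_{m,n}\to M_{1,q}$ be linear. A *multiplier* of $T$ is a vector $u\in C^*\setminus\{0\}$ such that, for all $A$,
$$T(A)^\top\in H^*\ \Longrightarrow\ A^\top u\in K^*.$$
For orthants, Farkas' lemma turns this into an identity $T(A)N=u^\top A$ with a fixed matrix $N\ge0$.

We say that $T$ has *quadratic type* if
$$T(A)\,\eta(x)=(Px)^\top Ax\qquad\text{for all }A,x,$$
where $P\in M_{m,n}$ has rank two, $PK\subseteq C^*$, and $\eta:\mathbb R^n\to\mathbb R^q$ is a homogeneous quadratic map with $\eta(K)\subseteq H$.

A polynomial vector is *primitive* if the greatest common divisor of its coordinates is $1$.

**Theorem A.** Let $L:M_{m,n}\to M_{p,q}$ be linear.

**(a)** If $q<n$, then $L$ is not a preserver.

**(b)** Let $n\le q\le2n-2$. Then $L$ is a preserver if and only if $T_d$ has a multiplier $u_d$ for every $d\in D^*\setminus\{0\}$. In that case $u_d$ is unique up to a positive factor. Moreover, there is a primitive homogeneous polynomial map $u:\mathbb R^p\to\mathbb R^m$, unique up to a scalar, with $u(d)\in\mathbb Ru_d$ for all these $d$. Its degree $k(L)$ satisfies
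$$k(L)\le\frac{n}{2n-q}.$$

**(c)** Let $n\le q<3n/2$. Then $L$ is a preserver if and only if there is $X\in M_{p,m}$ such that $X(\operatorname{int}C)\subseteq\operatorname{int}D$ and
$$L(A)^\top d\in H^*\ \Longrightarrow\ (XA)^\top d\in K^*\qquad(A\in M_{m,n},\ d\in D^*).$$

**(d)** Let $q=2n-1$. Then $L$ is a preserver if and only if every $T_d$ with $d\in D^*\setminus\{0\}$ has a multiplier or has quadratic type.

**(e)** These bounds are sharp for orthants and all $m,n,p\ge2$. In (b), every integer between $1$ and $n/(2n-q)$ occurs as $k(L)$. The characterization in (c) fails for every $q\ge3n/2$, and that in (b) fails for every $q\ge2n-1$.

Part (d) extends [TX, Theorem 7.2] to all $m,n,p$ and all cones. For $q=n$ and $q=n+1$ we obtain normal forms. The case $p=m$ of the first is the classification in [TX, Theorem 1.2].

**Corollary 1.** For $q=n$ and any $p$, the preservers are exactly the following maps.

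- (I) $L(A)=XAY$, where $X(\operatorname{int}C)\subseteq\operatorname{int}D$, $Y$ is invertible and $Y^{-1}K\subseteq H$.
- (II) $L(A)=\Psi(u^\top A)$, where $u\in C^*\setminus\{0\}$ and $\Psi$ is linear. For every $d\in D^*\setminus\{0\}$, the matrix $Y_d$ defined by $d^\top\Psi(r)=rY_d$ must be invertible with $Y_d^{-1}K\subseteq H$.

**Corollary 2.** Let $n\ge3$ and $q=n+1$. Every preserver has $k(L)\le 1$ and can be written $L=L_0+L_1$. Here $L_0(A)=\Psi(u^\top A)$ if $k(L)=0$, and $L_0(A)=XAY$ with $X$ as in (c) if $k(L)=1$. The term $L_1(A)$ has one of the forms
$$\lambda(A)w^\top,\qquad \varphi(A)B,\qquad \Theta(UAx_0),\qquad \varphi(A)X_1W+Q(UA)^\top JW.$$
The maps $\Psi,\lambda,\varphi,\Theta$ are linear, $\lambda$ is $\mathbb R^p$-valued, $\varphi$ is scalar-valued, and $J=\begin{pmatrix}0&-1\\1&0\end{pmatrix}$. The other letters denote constant vectors or matrices. The last two forms are needed only when $k(L)=1$ and $X=X_1U$ has rank two, with $U\in M_{2,m}$.

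For $q\ge n+2$, Theorem A is a criterion and a structure theorem for the multipliers, not a list of normal forms. We do not classify preservers for $q\ge2n$.

### New results on minimal semipositivity

**Theorem B.** Let $m\ge n$ and $q<m$. If a linear map $L:M_{m,n}\to M_{p,q}$ sends $MS_0(K,C)$ into $S(H,D)$, then it sends all of $S(K,C)$ into $S(H,D)$. This can fail when $q=m$.

Thus, for $m>n$, the classification in [TX, Theorem 1.2] holds even if preservation is assumed only on minimally semipositive inputs.

In the next theorem, $X^{-1}(\cdot)$ denotes a preimage.

**Theorem C.** Let $m\ge n=q$, let $p$ be arbitrary, and let $L:M_{m,n}\to M_{p,n}$ be linear. The following are equivalent.

1. $L(MS(K,C))\subseteq MS(H,D)$.
2. $L(MS_0(K,C))\subseteq MS(H,D)$.
3. There are $X\in M_{p,m}$ and an invertible $Y\in M_{n,n}$ for which one of the following holds:
   - $m>n$, $\ L(A)=XAY$, $\ X^{-1}(\operatorname{int}D)=\operatorname{int}C$ and $Y^{-1}K\subseteq H$;
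   - $m=n$, $\ L(A)=XAY$, $\ X\in MS(C,D)$ and $Y^{-1}K\subseteq H$;
   - $m=n$, $\ L(A)=XA^\top Y$, $\ X\in MS(K^*,D)$ and $Y^{-1}C^*\subseteq H$.

Every such $L$ is injective, so $p\ge m$. If $p=m$, the conditions are also equivalent to $L(MS_0(K,C))\subseteq MS_0(H,D)$.

For orthants and $p=m>n$, the condition on $X$ says that it is a nonnegative monomial matrix. For orthants and $p=m=n$, Theorem C is [TX, Theorem 1.3].

**Ideas used from earlier work.** The reduction to the maps $T_d$ and the separation argument producing rank-one matrices follow [TX]; a similar separation appears in [M]. Lemma 5 extends a perturbation used in [TX] for square matrices. Passing through a determinant identity in Section 6 is also their idea. Lemma 3 belongs to the theory of locally linearly dependent operator spaces (see [dSP]). I give a direct proof and claim no novelty for that lemma.

## 2. Tools

For a proper cone $Q$, the dual $Q^*$ is proper and $Q^{**}=Q$. Also, $z\in\operatorname{int}Q$ if and only if $v^\top z>0$ for all $v\in Q^*\setminus\{0\}$. We use separation in the following form.

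**(S)** If a convex cone $G$ misses $\operatorname{int}Q$, then some $v\in Q^*\setminus\{0\}$ satisfies $v^\top g\le0$ for all $g\in G$.

Taking $G=BH$ gives the standard alternative
$$B\in S(H,D)\iff B^\top d\notin-H^*\text{ for all }d\in D^*\setminus\{0\}.\tag{1}$$

We also use an elementary algebraic fact.

**(P)** Consider a homogeneous linear system whose coefficients are forms of a common degree in a parameter $x$. If it has a nonzero solution for all $x$ in a nonempty open set, then it has a primitive homogeneous polynomial solution.

Indeed, the relevant minors vanish identically, so there is a nonzero solution over $\mathbb R(x)$. Clear denominators, take a nonzero homogeneous component, and divide by the greatest common divisor.

Finally, we cite three classical theorems.

- **Kronecker** [G, Chapter XII]. If a matrix pencil $\Pi_0+t\Pi_1$ has nullity $\rho$ over $\mathbb R(t)$, then it has $\rho$ polynomial null vectors, of degrees $\varepsilon_1,\dots,\varepsilon_\rho\ge0$, whose $\sum(\varepsilon_i+1)$ coefficient vectors are linearly independent. These come from the $\varepsilon_i\times(\varepsilon_i+1)$ blocks of the canonical form.
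- **Flanders** [F]. If $a\ge b$, a subspace of $M_{a,b}$ whose members have rank at most $r$ has dimension at most $ar$.
- **Frobenius–Dieudonné** [Di]. A linear bijection of $M_{n,n}$ preserving the set of singular matrices has the form $A\mapsto PAQ$ or $A\mapsto PA^\top Q$, with $P,Q$ invertible.

## 3. Row maps

Call a linear map $T:M_{m,n}\to M_{1,q}$ a *row preserver* if $T(A)^\top\notin-H^*$ for all $A\in S(K,C)$. By (1), $L$ is a preserver exactly when $T_d$ is a row preserver for every $d\in D^*\setminus\{0\}$.

Use the trace inner product on $M_{m,n}$, and define $T^*:\mathbb R^q\to M_{m,n}$ by $\langle T^*h,A\rangle=T(A)h$. Put
$$Z(T)=\operatorname{im}T^*,\qquad \Gamma(T)=\overline{T^*H}\subseteq Z(T).$$
Then $\dim Z(T)\le q$ and $\Gamma(T)^*=\{A:T(A)^\top\in H^*\}$. By the bipolar theorem, for $u\in C^*\setminus\{0\}$,
$$u\text{ is a multiplier of }T\iff ux^\top\in\Gamma(T)\text{ for all }x\in K.\tag{2}$$
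So if $u$ is a multiplier, $Z(T)$ contains the $n$-dimensional space $u\otimes\mathbb R^n=\{ux^\top:x\in\mathbb R^n\}$. Equivalently, $T(A)=0$ implies $u^\top A=0$.

**Lemma 3.** Let $Z\subseteq M_{m,n}$ be a subspace with $\dim Z\le2n-1$. Suppose that for each $x$ in a nonempty open set there is $w\ne0$ with $wx^\top\in Z$. Then one of the following holds.

- (i) $Z\supseteq u\otimes\mathbb R^n$ for some $u\ne0$.
- (ii) $\dim Z=2n-1$, and $Z=\{P\Sigma:\Sigma=\Sigma^\top\in M_{n,n}\}$ for some $P\in M_{m,n}$ of rank two.

*Proof.* By (P), there is a primitive homogeneous polynomial vector $w(x)$ with $w(x)x^\top\in Z$ for all $x$. Let $U$ be the span of its coordinates, and let $V$ be the space of linear forms in $x$. The span of the values of $w(x)x^\top$ has the same dimension as the span $UV$ of its polynomial entries. Hence
$$\dim UV\le\dim Z\le2n-1.$$

If $\dim U=1$, then $w$ is constant by primitivity, and (i) holds.

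Otherwise take independent $f,g\in U$. The spaces $fV$ and $gV$ have dimension $n$, so they intersect nontrivially. Thus $f=\gamma\ell_1$ and $g=\gamma\ell_2$ for a polynomial $\gamma$ and independent linear forms $\ell_1,\ell_2$. Since $\dim(\ell_1V+\ell_2V)=2n-1$, we obtain
$$UV=\gamma(\ell_1V+\ell_2V),\qquad\dim Z=2n-1.$$

Let $h\in U$. Then $\gamma$ divides both $hx_1$ and $hx_2$, so it divides $h$. By primitivity $\gamma$ is constant, and therefore $w$ is linear. Now $h^2\in\ell_1V+\ell_2V$, so the linear form $h$ vanishes wherever $\ell_1$ and $\ell_2$ do. Hence $U=\operatorname{span}(\ell_1,\ell_2)$.

Thus $w(x)=Px$ with $\operatorname{rank}P=2$. By dimension, the matrices $Pxx^\top$ span $Z$. This is (ii). ∎

**Proposition 4.** Let $q\le2n-1$. Then $T$ is a row preserver if and only if it has a multiplier, or $q=2n-1$ and it has quadratic type. A multiplier is unique up to a positive factor.

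*Proof.* Two independent multipliers would give $\dim Z(T)\ge2n$. Since $C^*$ is pointed, this proves uniqueness.

*Sufficiency.* Let $x\in\operatorname{int}K$ and $Ax\in\operatorname{int}C$. If $u$ is a multiplier, then $u^\top Ax>0$. So $-A^\top u\notin K^*$, and therefore $-T(A)^\top\notin H^*$. If $T$ has quadratic type, perturb $x$ so that $Px\neq0$. Then $T(A)\eta(x)>0$ with $\eta(x)\in H$, which gives the same conclusion.

*Necessity.* Write $\Gamma=\Gamma(T)$ and $Z=Z(T)$. For $x\in\operatorname{int}K$, the convex cone $\{-Ax:A\in\Gamma^*\}$ misses $\operatorname{int}C$. By (S), there is $w_x\in C^*\setminus\{0\}$ with $w_x^\top Ax\ge0$ for all $A\in\Gamma^*$. That is,
$$w_xx^\top\in\Gamma\subseteq Z.$$
So Lemma 3 applies.

*Case (i).* Suppose there were a basis $x_1,\dots,x_n$ in $\operatorname{int}K$ with every $w_{x_i}\notin\mathbb Ru$. Then the matrices $ux_i^\top$ and $w_{x_i}x_i^\top$ would be $2n$ independent elements of $Z$, which is impossible. Hence $w_x\in\mathbb Ru$ for all $x\in\operatorname{int}K$ outside some hyperplane.

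Choose the sign of $u$ so that $u\in C^*$. These $w_x$ are then positive multiples of $u$. Since $\Gamma$ is closed, $ux^\top\in\Gamma$ for all $x\in K$. By (2), $u$ is a multiplier.

*Case (ii).* Here $q=2n-1$ and $T^*$ is injective, so $\Gamma=T^*H$. Write $w_xx^\top=P\Sigma$. Then $w_x(Px)^\top=P\Sigma P^\top$ is symmetric, so $Px\in\mathbb Rw_x$.

Fix $c\in\operatorname{int}C$. For $x\in\operatorname{int}K$ we have $c^\top w_x>0$, so $c^\top Px=0$ implies $Px=0$. If $c^\top Px$ vanished somewhere in $\operatorname{int}K$, then $P$ would vanish on a nonempty relatively open subset of $\ker(c^\top P)$. This would force $\operatorname{rank}P\le1$.

So, after changing the sign of $P$ if necessary, $c^\top Px>0$ on $\operatorname{int}K$. Then $Px$ is a positive multiple of $w_x$. Taking closures gives $PK\subseteq C^*$ and $Pxx^\top\in T^*H$ for $x\in K$. The map $\eta(x)=(T^*)^{-1}(Pxx^\top)$ shows that $T$ has quadratic type. ∎

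## 4. Proof of Theorem A and its corollaries

Proposition 4 proves (d), and also the equivalence and the uniqueness of $u_d$ in (b). It proves (a) because a multiplier forces $q\ge n$.

In §§4.1–4.3, $L$ is a preserver, $n\le q\le2n-2$, and $\|u_d\|=1$.

### 4.1. The polynomial multiplier

We first show that $u_d$ is continuous on $D^*\setminus\{0\}$. Let $d_j\to d$ in this set. Pass to a subsequence along which $u_{d_j}\to u'$ and the spaces $Z(T_{d_j})$ converge in a Grassmannian to a subspace $Z'$.

Then $Z'$ contains $u'\otimes\mathbb R^n$. It also contains $Z(T_d)$, hence $u_d\otimes\mathbb R^n$. Since $\dim Z'\le q<2n$, the unit vectors $u',u_d\in C^*$ are parallel, hence equal. This proves continuity.

Let $r$ be the maximal rank of $T_d$ over $d\in\mathbb R^p$, and let $\Omega$ be the nonempty Zariski open set where it is attained. Regard $T_d^*$ as an $mn\times q$ matrix.

For $d\in\Omega$, the inclusion $v\otimes\mathbb R^n\subseteq Z(T_d)$ says that appending any of the vectors $ve_j^\top$ as a column leaves the rank equal to $r$. The $(r+1)$-minors involving the new column express this as a linear system in $v$, whose coefficients are forms of degree $r$ in $d$.

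This system has the nonzero solution $u_d$ on $\Omega\cap\operatorname{int}D^*$. By (P), there is a primitive homogeneous polynomial vector $u(d)$ with
$$u(d)\otimes\mathbb R^n\subseteq Z(T_d)\qquad(d\in\Omega).\tag{3}$$
Since $q<2n$, we get $u(d)\in\mathbb Ru_d$ on $\Omega\cap D^*$. By continuity this holds on all of $D^*\setminus\{0\}$.

Two polynomial vectors with this property are proportional over $\mathbb R(d)$. If both are primitive, they are proportional over $\mathbb R$.

### 4.2. The degree bound

Let $k=\deg u$. We may assume $k\ge1$.

Let $f$ be a nonzero coordinate of $u$. For each irreducible factor of $f$, the linear combinations of coordinates of $u$ divisible by that factor form a proper subspace. Choose a combination $g$ outside these finitely many subspaces. Then $f,g$ are coprime forms of degree $k$, and $(f,g)=u^\top R$ for some $R\in M_{m,2}$.

Choose $b$ with $f(b)g(b)\ne0$. Then choose $a\in\Omega$ such that
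$$F(t)=f(a+tb),\qquad G(t)=g(a+tb)$$
are coprime. This is possible because their resultant is a nonzero polynomial in $a$. Both $F$ and $G$ have degree $k$.

Consider the pencil $B\mapsto T_{a+tb}(RB)$ from $M_{2,n}$ to $M_{1,q}$. Its nullity is $\rho\ge2n-q$. Let $B_1(t),\dots,B_\rho(t)$ be the null vectors from Kronecker's theorem, with degrees $\varepsilon_i$. Their coefficients are independent, so
$$\sum_i(\varepsilon_i+1)\le2n.$$

By (3), $(F,G)B_i(t)=0$ for all but finitely many $t$, hence identically. Coprimality gives
$$B_i(t)=\begin{pmatrix}G(t)\\-F(t)\end{pmatrix}v_i(t),$$
where $v_i$ is a polynomial row of degree $\varepsilon_i-k$.

Each of the $\varepsilon_i+1$ independent coefficients of $B_i$ has both its rows in the span of the $\varepsilon_i-k+1$ coefficients of $v_i$. Therefore
$$\varepsilon_i+1\le2(\varepsilon_i-k+1),\qquad\text{that is,}\qquad\varepsilon_i+1\ge2k.$$
Summing over $i$ gives $2k(2n-q)\le2n$. This completes (b).

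### 4.3. Part (c)

The inequality $q<3n/2$ implies $q\le 2n-2$, and (b) gives $k\le1$. Also, $X(\operatorname{int}C)\subseteq\operatorname{int}D$ is equivalent to $X^\top(D^*\setminus\{0\})\subseteq C^*\setminus\{0\}$. So the condition in (c) says exactly that $X^\top d$ is a multiplier of $T_d$ for every $d\in D^*\setminus\{0\}$. It is sufficient by (b). We now construct $X$.

If $k=0$, there is a common multiplier $u$. Take $X=wu^\top$ with $w\in\operatorname{int}D$.

If $k=1$, write $u(d)=X^\top d$. Primitivity gives $\operatorname{rank}X\ge2$. Suppose $X^\top d_0=0$ for some $d_0\in D^*\setminus\{0\}$. For $d\in D^*$ and $t>0$,
$$X^\top d=t^{-1}u(d_0+td)\in\mathbb Ru_{d_0+td}.$$
Letting $t\to0$ gives $X^\top D^*\subseteq\mathbb Ru_{d_0}$, which contradicts $\operatorname{rank}X\ge2$.

Hence $X^\top d=\lambda(d)u_d$, where $\lambda$ is continuous and nowhere zero on the convex set $D^*\setminus\{0\}$. Replacing $X$ by $-X$ if necessary makes $\lambda$ positive. This proves (c).

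### 4.4. Part (e)

All cones here are orthants. For $A\in M_{2,k}$ put
$$(z_1,\dots,z_{2k})=(a_{11},\dots,a_{1k},-a_{21},\dots,-a_{2k}),$$
$$\Lambda_k(A)=\begin{pmatrix}z_1&z_2&\cdots&z_{2k-1}\\-z_2&-z_3&\cdots&-z_{2k}\end{pmatrix}.$$
The entries of $(s,t)\Lambda_k(A)$ are $y_i=sz_i-tz_{i+1}$. Telescoping gives
$$\sum_{i=0}^{k-1}s^{k-1-i}t^i\,y_{j+i}=s^ka_{1j}+t^ka_{2j}\qquad(1\le j\le k).$$
So $(s^k,t^k)^\top$ is a multiplier for every nonzero $(s,t)\ge0$.

Now let $n\le q\le2n-2$, $\rho=2n-q$ and $1\le k\le n/\rho$. Define $L$ on $M_{2,n}$ by applying $\Lambda_k$ to $\rho$ disjoint groups of $k$ columns, and replacing each remaining column $(a,b)^\top$ by the block $\begin{pmatrix}a&b\\a&b\end{pmatrix}$. The number of output columns is
$$\rho(2k-1)+2(n-k\rho)=q.$$
The vector $(s^k,t^k)^\top$ is still a multiplier. So $L$ is a preserver with $k(L)=k$. For $m>2$ ignore the extra input rows, and for $p>2$ repeat the second output row.

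If $3n/2\le q\le2n-2$, we can take $k=2$. No nonzero linear vector is everywhere parallel to $(s^2,t^2)^\top$, so the characterization in (c) fails.

For $q\ge2n-1$, let $T(A)$ list the $2n-1$ coefficients of the quadratic form
$$x_1(Ax)_1+x_2(Ax)_2,$$
padded with zeros to length $q$. If $x>0$ and $Ax>0$, some coefficient is positive. So $T$ is a row preserver.

The kernel of $T$ contains $e_1e_2^\top-e_2e_1^\top$ and every matrix whose first two rows vanish. No $u\ne0$ satisfies $u^\top A=0$ for all these matrices, so $T$ has no multiplier. The map $L$ with all $p$ rows equal to $T$ is therefore a preserver for which the characterizations in (b) and (c) both fail. Theorem A is proved. ∎

### 4.5. Proof of Corollary 1

Let $q=n$. If $u$ is a multiplier of $T$, then $Z(T)=u\otimes\mathbb R^n$, so $T(A)=u^\top AY$ with $Y$ invertible. For a map of this form, (2) reads $K\subseteq YH$. Hence the maps in (I) and (II) are preservers.

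Conversely, let $L$ be a preserver. If $k(L)=0$, all $T_d$ with $d\in D^*\setminus\{0\}$ factor through the same $u^\top A$. Since $D^*$ spans $\mathbb R^p$, this gives (II).

If $k(L)=1$, then §4.3 gives $T_d(A)=d^\top XAY_d$ for $d\in D^*\setminus\{0\}$, with $\operatorname{rank}X\ge2$ and $Y_d^{-1}K\subseteq H$. When $X^\top d$ and $X^\top d'$ are independent, the identity $T_{d+d'}=T_d+T_{d'}$ forces $Y_d=Y_{d+d'}=Y_{d'}$. When they are dependent, compare both with a third vector $X^\top d''$ independent of them. So $Y_d$ is constant, and (I) holds. ∎

### 4.6. Proof of Corollary 2

Here $q<3n/2$, so $k=k(L)\le1$. Identify $M_{m,n}$ with $\mathbb R^m\otimes\mathbb R^n$, and define
$$\mu(d)h=u(d)\wedge T_d^*h\in\textstyle\bigwedge^2\mathbb R^m\otimes\mathbb R^n.$$

Suppose a linear map $L_1$, with row maps $T_{1,d}$, produces the same $\mu$ with the same $u$. By primitivity, $(T_d-T_{1,d})^*h=u(d)\otimes y(d,h)$, where $y$ is homogeneous of degree $1-k$ in $d$. So $L-L_1$ has the required form $L_0$. It therefore suffices to realize $\mu$ by one of the listed maps $L_1$. We may assume $\mu\ne0$.

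By (3), $\mu(d)$ has rank at most one. Unique factorization gives $\mu=zw^\top$, where $z,w$ are homogeneous polynomial vectors whose degrees sum to $k+1$. Two cases are immediate.

- If $w$ is constant, choose $h_0$ with $w^\top h_0=1$ and take $L_1(A)=L(A)h_0w^\top$.
- If $z=u\wedge\zeta$ with $\zeta$ constant, then $w(d)^\top=d^\top B$ for some $B$. Take $L_1(A)=\langle\zeta,A\rangle B$.

These cover $k=0$, because a constant $z$ lies in the image of $u\wedge\cdot$.

So let $k=1$ and $\deg z\le1$. Choose coordinates in which $u(d)=\sum_{i\le r}d_ie_i$, where now $r=\operatorname{rank}X\ge2$. Let $z^0$ be obtained from $z$ by setting $d_1=\dots=d_r=0$.

The identity $u\wedge z=0$ gives $e_i\wedge z^0=0$ for $i\le r$, and $u\wedge(z-z^0)=0$. The Koszul complex of $u$ over $\mathbb R[d_1,\dots,d_r]$ is exact in positive polynomial degree. Hence $z-z^0=u\wedge\zeta$ with $\zeta$ constant. If $z^0=0$, we are in the second case above.

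If $z^0\ne0$, then $r=2$ and $z^0=(e_1\wedge e_2)\otimes x(d)$. The entries of $\mu$ lie in the prime ideal $(d_1,d_2)$, and some entry of $z$ does not. So all entries of $w$ lie in this ideal. There are two subcases.

- If $\deg z=0$, then $x(d)=x_0$ is constant and $w=d_1w_2-d_2w_1$ with $w_1,w_2$ linear in $d$. Take $T_{1,d}^*h=\big((w_1^\top h)e_1+(w_2^\top h)e_2\big)\otimes x_0$. This is the third form.
- If $\deg z=1$, write $w^\top=(d_1,d_2)W$ and $x(d)=Q^\top d$. Take $T_{1,d}^*h=(w^\top h)\zeta+(JWh)\otimes x(d)$, viewing $JWh$ in $\operatorname{span}(e_1,e_2)$. This is the fourth form. ∎

## 5. Proof of Theorem B

From now on $m\ge n$. For $x\in\operatorname{int}K$ and $v\in\operatorname{int}C^*$, put
$$W_{x,v}=\{A\in M_{m,n}:Ax=0,\ v^\top A=0\}.$$
This is the space of linear maps $\mathbb R^n/\mathbb Rx\to v^\perp$. So it is isomorphic to $M_{m-1,n-1}$ by a rank-preserving map. Let $W^\circ_{x,v}$ be its dense subset of matrices of rank $n-1$. Note that $W^\circ_{x,v}=-W^\circ_{x,v}$.

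**Lemma 5.** Let $A_0\in W^\circ_{x,v}$ and $E\in M_{m,n}$. Assume that $Ex\in\operatorname{int}C$, or that $m=n$ and $v^\top Ex>0$. Then $A_t=A_0+tE$ lies in $MS_0(K,C)$ for all small $t>0$. Moreover, $A_t$ has left inverses $B_t$ with
$$tB_t\to\frac{xv^\top}{v^\top Ex}\qquad(t\downarrow0).$$

*Proof.* In both cases $v^\top Ex>0$. Choose $R\in M_{n-1,m}$ with $\ker RA_0=\mathbb Rx$, and set
$$R_t=\begin{pmatrix}R\\t^{-1}v^\top\end{pmatrix},\qquad G_t=R_tA_t=\begin{pmatrix}RA_0+tRE\\v^\top E\end{pmatrix}.$$
The limit $G_0$ is invertible, and $G_0x=(v^\top Ex)e_n$. So for small $t>0$, the matrix $B_t=G_t^{-1}R_t$ is a left inverse of $A_t$, and
$$tB_t\to G_0^{-1}e_nv^\top=\frac{xv^\top}{v^\top Ex}.$$
This limit maps the compact set of unit vectors of $C$ into $\operatorname{int}K$. Hence $B_tC\subseteq K$ for small $t>0$.

It remains to check that $A_t$ is semipositive. In the first case $A_tx=tEx\in\operatorname{int}C$. In the second, $A_t^{-1}=B_t$ maps $\operatorname{int}C$ onto an open subset of $K$. ∎

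*Proof of Theorem B.* Fix $d\in D^*\setminus\{0\}$ and put $T=T_d$. By (1),
$$T(A)^\top\notin-H^*\qquad(A\in MS_0(K,C)).\tag{4}$$
Let $E\in S(K,C)$, and choose $x\in\operatorname{int}K$ with $Ex\in\operatorname{int}C$. Fix any $v\in\operatorname{int}C^*$.

By Lemma 5, $W_{x,v}$ lies in the closure of $MS_0(K,C)$. So (4) shows that $T(A)^\top\notin-\operatorname{int}H^*$ for $A\in W_{x,v}$. The restriction of $T$ to $W_{x,v}$ is therefore not surjective, and its rank is at most $q-1\le m-2$. Hence
$$\dim(W_{x,v}\cap\ker T)\ge(m-1)(n-1)-(m-2)>(m-1)(n-2).$$

By Flanders' theorem there is $A_0\in W^\circ_{x,v}$ with $T(A_0)=0$. For small $t>0$ we have $A_0+tE\in MS_0(K,C)$ and $T(A_0+tE)=tT(E)$. Now (4) gives $T(E)^\top\notin-H^*$. Thus every $T_d$ is a row preserver, and $L$ is a preserver.

For the failure at $q=m$, take $H=C^*$, $w\in\operatorname{int}D$ and $x_0\notin K\cup-K$. Put $L(A)=w(Ax_0)^\top$. If $A\in MS(K,C)$, then $Ax_0\notin-C=-H^*$, so $L(A)\in S(H,D)$ by (1). But $x_0$ is independent of each $x\in\operatorname{int}K$. So some semipositive $A$ has $Ax_0=0$, and then $L(A)=0$. ∎

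## 6. Proof of Theorem C

We use the description
$$A\in MS(K,C)\iff\varnothing\ne A^{-1}(\operatorname{int}C)\subseteq K.\tag{5}$$
The forward implication is clear. For the converse, the preimage is open, so it lies in $\operatorname{int}K$. Take $x_0$ in it. If $Ax\in C$, then $x+tx_0$ lies in it for all $t>0$, so $x\in K$.

For square matrices, membership in $MS(K,C)$ means that $A$ is invertible and $A^{-1}C\subseteq K$. Thus transposition maps $MS(K,C)$ bijectively onto $MS(C^*,K^*)$.

These two observations give (3) ⇒ (1) in Theorem C, and (1) ⇒ (2) is trivial.

In condition (3), the set $X^{-1}(\operatorname{int}D)$ is nonempty and contains no line. So $X$ is injective, and hence so is $L$. If $p=m>n$ and $B$ is a left inverse of $A$ with $BC\subseteq K$, then $Y^{-1}BX^{-1}$ is a left inverse of $XAY$ mapping $D$ into $H$. Together with $MS_0=MS$ for square matrices, this gives the final assertions of the theorem once (2) ⇒ (3) is proved.

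Assume condition (2) from now on.

**Step 1. For each $A_0\in W^\circ_{x,v}$ there is $d\in D^*\setminus\{0\}$ with $T_d(A_0)=0$.**

Suppose $L(A_0)h\in\operatorname{int}D$. By Lemma 5, $A_0$ is a limit of members $A$ of $MS_0(K,C)$. For those close to $A_0$ we have $L(A)h\in\operatorname{int}D$, so $h\in H$. The same argument for $-A_0$ and $-h$ gives $-h\in H$. Then $h=0$, which is impossible.

So the range of $L(A_0)$ misses $\operatorname{int}D$, and (S) provides $d$.

**Step 2. The case $m>n$.**

By Theorem B, $L$ is a preserver, so Corollary 1 applies.

Suppose $L$ is in class (II). Every $Y_d$ is invertible, so Step 1 gives $u^\top A_0=0$ on $W^\circ_{x,v}$, and hence on $W_{x,v}$. This forces $u\in\mathbb Rv$ for every $v\in\operatorname{int}C^*$, which is impossible. Therefore
$$L(A)=XAY,\qquad X(\operatorname{int}C)\subseteq\operatorname{int}D,\qquad Y^{-1}K\subseteq H.$$

Suppose $Xz\in\operatorname{int}D$ but $z\notin C$. Since $XC\subseteq D$, also $z\notin-C$. So $v^\top z$ takes both signs on $\operatorname{int}C^*$, and it vanishes at some $v\in\operatorname{int}C^*$.

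Choose $h\notin H\cup-H$ and $x\in\operatorname{int}K$. The vector $y=Yh$ lies outside $K\cup-K$, so it is independent of $x$. We may therefore choose $A_0\in W^\circ_{x,v}$ and $E$ with
$$A_0y=z,\qquad Ey=0,\qquad Ex\in\operatorname{int}C.$$
For small $t>0$, Lemma 5 gives $L(A_0+tE)\in MS(H,D)$. But $L(A_0+tE)h=Xz\in D$ and $h\notin H$, a contradiction.

Thus the open set $X^{-1}(\operatorname{int}D)$ lies in $C$, and so equals $\operatorname{int}C$. This settles the case $m>n$.

In the remaining steps $m=n$.

**Step 3. For each $A_0\in W^\circ_{x,v}$, the matrix $L(A_0)$ has rank less than $n$.**

Take $d$ from Step 1 and put $T=T_d$. By the alternative (1), $T$ has no zero on $MS_0(K,C)\cup-MS_0(K,C)$.

We first show that $T$ is surjective. We have $\operatorname{adj}A_0=\alpha xv^\top$ with $\alpha\ne0$. By compactness, $\alpha^{-1}(\operatorname{adj}A)C\subseteq K$ for all $A$ near $A_0$. So every invertible $A$ near $A_0$ lies in $MS_0(K,C)\cup-MS_0(K,C)$.

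Consequently the determinant vanishes on a neighbourhood of $A_0$ in $\ker T$, and hence on all of $\ker T$. Flanders' theorem gives $\dim\ker T\le n(n-1)$. So $T$ maps onto $M_{1,n}$.

Next, if $v^\top Ex>0$, then Lemma 5 gives $tT(E)=T(A_0+tE)\ne0$ for small $t>0$. So the functional $E\mapsto v^\top Ex$ vanishes on $\ker T$. Hence there is $h_0\neq0$ with
$$T(E)h_0=v^\top Ex\qquad\text{for all }E.$$

We claim that $h_0$ lies in the closed convex cone $F=\{h:L(A_0)h\in D\}$. Suppose not. Then some row $r$ satisfies $rh_0>0$ and $rh\le0$ for $h\in F$. After subtracting a small element of $\operatorname{int}H^*$ from $r^\top$, we have
$$rh_0>0,\qquad rh<0\quad\text{for }0\ne h\in F\cap H.$$

Choose $E$ with $T(E)=r$. Then $v^\top Ex>0$, so $L(A_0+tE)$ is semipositive for small $t>0$. Pick unit vectors $h_t\in H$ with $L(A_0+tE)h_t\in D$. Multiplying by $d^\top$ gives $t\,rh_t\ge0$. A limit point $h$ of $h_t$ as $t\downarrow0$ is a unit vector in $F\cap H$ with $rh\ge0$. This contradiction proves the claim.

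The same argument applies to $-A_0$, with the same $T$ and $h_0$. Therefore $L(A_0)h_0\in D\cap-D=\{0\}$.

**Step 4. The form of $L$.**

Since $MS_0(K,C)\neq\varnothing$, some $L(A)$ has rank $n$. Let $\Delta(A)$ be any $n\times n$ minor of $L(A)$, and fix $A_0\in W^\circ_{x,v}$.

For $P,Q$ near the identity, $PA_0Q$ lies in some $W^\circ_{x',v'}$, so $\Delta(PA_0Q)=0$ by Step 3. This polynomial identity extends to all complex $P,Q$. Thus $\Delta$ vanishes on all singular complex matrices. The determinant is irreducible and $\deg\Delta\le n$, so the Nullstellensatz gives $\Delta=c_\Delta\det$. The constants $c_\Delta$ are not all zero.

For invertible $A$, the column space of $L(A)$ therefore has fixed projective Plücker coordinates. So it is a fixed $n$-dimensional subspace. By continuity this subspace contains the columns of every $L(A)$. Hence
$$L(A)=X_0L'(A),\qquad\det L'(A)=c\det A,\qquad c\ne0,$$
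where $X_0\in M_{p,n}$ is injective and $L'$ is a linear map on $M_{n,n}$.

If $L'(B)=0$, then $\det(A+B)=\det A$ for all $A$, which forces $B=0$. So $L'$ is bijective. The Frobenius–Dieudonné theorem now gives $L(A)=XAY$ or $L(A)=XA^\top Y$, with $X$ injective and $Y$ invertible.

**Step 5. The cone conditions.**

Let $L(A)=XAY$. The open set $O=X^{-1}(\operatorname{int}D)$ is nonempty, because some $L(A)$ is semipositive.

For $z\in O$ and $A_t$ as in Lemma 5, we have $L(A_t)Y^{-1}A_t^{-1}z=Xz\in D$. Hence $Y^{-1}A_t^{-1}z\in H$. Multiplying by $t$ and letting $t\downarrow0$ gives
$$(v^\top z)\,Y^{-1}x\in H\qquad(z\in O,\ v\in\operatorname{int}C^*,\ x\in\operatorname{int}K).$$

The numbers $v^\top z$ are not all zero. Since $H$ is pointed, they do not take both signs. After replacing $(X,Y)$ by $(-X,-Y)$ if necessary, they are all nonnegative. Then $O\subseteq C$ and $Y^{-1}K\subseteq H$. By (5), $X\in MS(C,D)$.

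If $L(A)=XA^\top Y$, apply the same argument to $A^\top$, with $(C^*,K^*)$ in place of $(K,C)$. This proves condition (3). ∎
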